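\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\newcommand{\f}{\mathbb{F}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cotens}{\mathbin{\square}}

\title{$b_{10}$-periodicity at the prime three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Let $P$ denote the dual of the algebra of Steenrod reduced powers at the prime $3$. We compute $b_{10}^{-1}\Ext_P(\f_3,\f_3)$, proving a conjecture of Belmont: it is the Margolis homology of the derivation $w_n\mapsto w_2^2w_{n-1}^3$ of $\f_3[w_2,w_3,\ldots]$. This determines an infinite summand of the $3$-primary Adams $E_2$-page above a line of slope $1/23$. The main new ingredient is an explicit deformation of the operation $P^1$ whose cube is still zero. We also construct an exact functor which reduces the $b_{10}$-periodic cohomology of any $P$-comodule to Margolis homology, give a criterion for this cohomology to vanish, and identify the nilpotent elements of $b_{10}^{-1}\Ext_P(\f_3,\f_3)$.

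\tableofcontents

\section{Introduction}

\subsection{Motivation and main theorems}

Inverting a non-nilpotent class is one of the few ways to compute an infinite part of the Adams $E_2$-page. Adams treated the class detecting $p$ \cite{Ada66}. At an odd prime, the next such class is $b_{10}$, which detects $\beta_1$. It lies in the summand $\Ext_P(\f_p,\f_p)$, where $P$ is dual to the algebra of reduced powers.

This localization also has a motivic meaning, since $\beta_1$ is the odd-primary counterpart of the non-nilpotent element $\eta$ in the $\mathbb{C}$-motivic stable stems; see \cite{Kra18} and \cite{Mor26} for motivic periodicity. At $p=2$, inverting the class of $\eta$ in $\Ext_P(\f_2,\f_2)$ leaves a Laurent polynomial ring, and the $\eta$-periodic stems are known \cite{AM17}\cite{CQ19}. At odd primes, even the first of these calculations has remained open.

From now on $p=3$ and $k=\f_3$, and we divide internal degrees by $4$. Let $D=k[\zeta_1]/(\zeta_1^3)$ be the quotient of $P$ dual to the subalgebra generated by $P^1$. A $D$-comodule is a graded vector space with an operator of degree $-1$ and cube zero. Write $h=h_{10}$ and $b=b_{10}$, so that
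\[
R:=b^{-1}\Ext_D(k,k)=k[b^{\pm1},h]/(h^2).
\]
Define a polynomial algebra and two derivations by
\begin{gather*}
W:=k[w_2,w_3,\ldots],\qquad |w_n|=(3^n-5)/2,\\
\delta(w_2)=0,\qquad \delta(w_n)=w_{n-1}^3\quad(n\geq3),\qquad \partial:=w_2^2\,\delta .
\end{gather*}
The operator $\partial$ makes $W$ a $D$-comodule. Our first theorem was conjectured by Belmont \cite[Sec.~1]{Bel20}.

\begin{thmx}[$b_{10}$-periodic cohomology, Theorem \ref{Thm:Main}]\label{ThmA}
There is an isomorphism of bigraded $R$-modules
\[
b^{-1}\Ext_P(k,k)\cong b^{-1}\Ext_D(k,W).
\]
Thus the left-hand side is $(\ker\partial/\im\partial^2)_m$ in bidegree $(2i,m+3i)$ and $(\ker\partial^2/\im\partial)_m$ in bidegree $(2i+1,m+3i+1)$.
\end{thmx}

\begin{remark*}
Corollary \ref{Cor:Series} gives the Poincar\'e series. Belmont showed that $\Ext_P(k,k)$ agrees with its localization above a line of slope $1/23$ in the usual Adams grading \cite{Bel20}, so Theorem \ref{ThmA} determines $\Ext_P(k,k)$ in that region.
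\end{remark*}

Belmont also predicted that the calculation should extend functorially to all comodules. We construct such an extension.

\begin{thmx}[Coefficients, Theorem \ref{Thm:Functor}]\label{ThmB}
There is an exact functor $\cF$ from $P$-comodules to $D$-comodules with $\cF(k)\cong W$, together with a natural isomorphism
\[
b^{-1}\Ext_P(k,N)\cong b^{-1}\Ext_D(k,\cF(N)).
\]
The graded vector space underlying $\cF(N)$ is naturally isomorphic to $W\otimes N$.
\end{thmx}

Our methods also give multiplicative information. Let $g\in\Ext_P^{2,5}(k,k)$ be the class usually called $g_0$.

\begin{thmx}[Nilpotence, Theorem \ref{Thm:Nil}]\label{ThmC}
In $b^{-1}\Ext_P(k,k)$, a class of even cohomological degree is nilpotent if and only if it is divisible by $g$, and then its tenth power is zero. The quotient by the nilradical is an integral domain of infinite transcendence degree over $k$.
\end{thmx}

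\subsection{Analysis of the $B$-resolution}

Let $B=P\cotens_Dk$. Resolving $k$ by tensor powers of $B$ and inverting $b$ gives an algebraic Adams spectral sequence in the sense of \cite{Pal01}, which we call the \emph{$B$-resolution}. The closest earlier work is Belmont's study of this spectral sequence \cite{Bel20}. She identified its $E_2$-page with $R\otimes W$ and computed $d_4$ and $d_8$. She also solved the corresponding problem with coefficients in $k[\zeta_1^3]$. For the unit comodule, her degree arguments allow a differential $d_r$ for every $r\equiv4,8\pmod 9$, and she showed that her conjecture amounts to the following statement.

\begin{thmx}[Main Theorem, Theorem \ref{Thm:Main}]\label{ThmD}
The $B$-resolution collapses at $E_9$.
\end{thmx}

Our strategy resembles Culver and Quigley's analysis of the $kq$-resolution \cite{CQ19}, which builds on Mahowald's $bo$-resolution \cite{Mah81}. The resemblance has three parts:
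\begin{enumerate}
\item Split the cooperations by Mahowald weight, and compute each summand modulo torsion.
\item Control differentials with a realization functor, together with constraints on degrees.
\item Treat a finite complex first, and return to the sphere through Bockstein sequences.
\end{enumerate}

Part (1) is straightforward here. After a shift of indices, the weight splitting of $B$ also splits $(W,\delta)$, and each weight contributes at most one Jordan block to the Margolis homology. As a result, this homology is very sparse.

Part (2) is the main difficulty. Betti realization serves this purpose in \cite{CQ19}. The evident candidate here is restriction to $D$, but that kills every $w_n$. We deform it instead. Let $T_j=W/(w_2^j)$. In Section \ref{Sec:Real}, we write down an operation $\Theta$ with coefficients in $T_2$ which deforms $P^1$ and satisfies $\Theta^3=0$. It makes $T_j\otimes N$ a $D$-comodule for each $P$-comodule $N$ and $j=1,2$.

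\begin{thmx}[Realization, Theorem \ref{Thm:Real}]\label{ThmE}
For $j=1,2$ and every $P$-comodule $N$, there is a natural long exact sequence
\[
\cdots\to b^{-1}\Ext_P(k,N)\xrightarrow{\ g^j\ }b^{-1}\Ext_P(k,N)\to b^{-1}\Ext_D(k,T_j\otimes N)\to\cdots .
\]
\end{thmx}

Probing cohomology with families of $p$-nilpotent operators is an idea from support theory \cite{Car83}\cite{FP07}\cite{SFB97}. For us it is essential that the family extends to first order in the nilpotent direction $w_2$.

For part (3), we use Theorem \ref{ThmE} to express $b^{-1}\Ext_P(k,k)$ as the Margolis homology of an operator divisible by $w_2^2$. After dividing by $w_2^2$, we still have an operator of cube zero. This bounds the ranks of all unknown differentials by the Margolis homology of $\delta$, and the sparseness from part (1) forces those ranks to vanish.

\subsection{Other coefficients and other primes}

We record the limits of these results.
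\begin{enumerate}
\item The whole $3$-primary Adams $E_2$-page for the sphere is a regrading of $\Ext_P(k,k[q_0,q_1,\ldots])$. Theorems \ref{ThmB} and \ref{ThmE} apply to it, but we do not evaluate the resulting Margolis homology.
\item Belmont's functorial prediction has a second clause, which asks that the value of the functor at $N$, tensored with $R$, have the size of the $E_2$-page for $N$. We do not prove this clause. No exact functor can satisfy it, since that page vanishes for $N=P$ and $k\subset P$.
\item We do not claim that the isomorphism in Theorem \ref{ThmA} is multiplicative, and we make no claim for $p\geq5$.
\end{enumerate}

\subsection{Outline}
Section \ref{Sec:Res} sets up the $B$-resolution and states the results we use from \cite{Bel20}. Section \ref{Sec:Weight} splits its $E_2$-page by weight. Section \ref{Sec:Real} constructs $\Theta$ and proves Theorem \ref{ThmE}. Section \ref{Sec:Bock} passes from the cofiber of $g^2$ back to the unit. Section \ref{Sec:Main} proves Theorems \ref{ThmA}--\ref{ThmD}.

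\subsection*{Conventions}
We use the conjugates of Milnor's generators:
\[
P=k[\zeta_1,\zeta_2,\ldots],\qquad |\zeta_n|=\frac{3^n-1}{2},\qquad \Delta\zeta_n=\sum_{i+j=n}\zeta_i\otimes\zeta_j^{3^i},\qquad \zeta_0=1.
\]
Comodules are graded left comodules unless we say otherwise. Dividing degrees by $4$ is harmless, because a comodule splits according to its topological degree modulo $4$. A bidegree $(s,t)$ lists the cohomological degree first. We abbreviate
\[
L(N):=b^{-1}\Ext_P(k,N),\qquad L:=L(k),\qquad \hH(V):=b^{-1}\Ext_D(k,V).
\]

\section{The $B$-based Adams spectral sequence}\label{Sec:Res}

This section collects the facts about $D$-comodules that we need, constructs the $B$-resolution from the cobar complex, and recalls its known differentials.

\subsection{Comodules over $D$}

The coaction on a $D$-comodule $V$ has the form
\[
v\mapsto 1\otimes v+\zeta_1\otimes Xv+\tfrac12\zeta_1^2\otimes X^2v,
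\]
where $X$ has degree $-1$ and $X^3=0$. Every such $V$ is a direct sum of homogeneous Jordan blocks of lengths $1$, $2$ and $3$. We call $V$ \emph{free} if all its blocks have length $3$, which is the same as being injective. The classes $h$ and $b$ have bidegrees $(1,1)$ and $(2,3)$, and the periodic resolution of $k$ gives
\begin{equation}\label{Eqn:Tate}
\hH^{0,m}(V)=(\ker X/\im X^2)_m,\qquad \hH^{1,m+1}(V)=(\ker X^2/\im X)_m.
\end{equation}
We refer to these groups as the Margolis homology of $X$.

\begin{lem}\label{Lem:Blocks}
Suppose the groups \eqref{Eqn:Tate} are finite-dimensional and vanish for $m\ll0$. Then their dimensions determine the number of blocks of $V$ of lengths $1$ and $2$ in each degree.
\end{lem}

\begin{proof}
Let $\alpha_m$ and $\beta_m$ count the blocks of lengths $1$ and $2$ with top degree $m$. The two dimensions are $\alpha_m+\beta_{m+1}$ and $\alpha_m+\beta_m$. Since $\beta_m=0$ for $m\ll0$, they determine $\alpha_m$ and $\beta_m$ inductively.
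\end{proof}

\subsection{Construction and convergence}

Let $C(N)$ be the reduced cobar complex of a $P$-comodule $N$. Then $C:=C(k)$ is the tensor algebra on the augmentation ideal of $P$, and $C(N)$ is a differential graded left $C$-module. We write $C_D$ and $C_D(V)$ for the analogous complexes over $D$. Put
\[
h=[\zeta_1],\qquad b=[\zeta_1|\zeta_1^2]+[\zeta_1^2|\zeta_1],\qquad g_n=[\zeta_1^2|\zeta_{n-1}^3]-[\zeta_1|\zeta_n]\quad(n\geq2).
\]
The cochains $h$, $b$ and $g:=g_2$ are cocycles.

Let $I$ be the kernel of $P\to D$, and let $J=k\{1,\zeta_1,\zeta_1^2\}$. Then $P=J\oplus I$, and $J$ is a subcoalgebra of $P$ mapping isomorphically to $D$. We have $B=k[\zeta_1^3,\zeta_2,\zeta_3,\ldots]$. As a right $D$-comodule, $I=\overline B\otimes J$ is free, where $\overline B$ is the augmentation ideal of $B$.

\begin{defin}
Let $F^pC$ be spanned by the words having at least $p$ letters in $I$. The \emph{$B$-resolution} is the spectral sequence of the filtered complex $b^{-1}C$, the colimit of $C$ under left multiplication by $b$.
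\end{defin}

The filtration is multiplicative, and $F^1C$ is the kernel of $C\to C_D$. This is one of the equivalent constructions of the spectral sequence given in \cite[Sec.~1]{Bel20}.

\begin{lem}\label{Lem:Conv}
We have $H^{s,t}(F^pC)=0=H^{s,t}(b^{-1}F^pC)$ whenever $2t-3s<3p-1$. In particular, the $B$-resolution converges strongly to $L$, with a finite filtration in each bidegree.
\end{lem}

\begin{proof}
The complex $\gr^pC$ is the iterated two-sided cobar construction
\[
C_D\otimes I\otimes C_D\otimes\cdots\otimes I\otimes C_D
\]
with $p$ factors $I$. Since $I$ is free as a right $D$-comodule,
\[
H^{s,t}(\gr^pC)=\Ext_D^{s-p,t}(k,\,I\cotens_D\cdots\cotens_DI\cotens_Dk).
\]
The coefficients lie in degrees at least $3p$, and $\Ext_D^{s,t}(k,k)=0$ for $2t-3s<-1$. Hence $H^{s,t}(\gr^pC)=0$ for $2t-3s<3p-1$. The same holds for $F^pC$, because the filtration of each $C^s$ is finite. Multiplication by $b$ preserves $2t-3s$, so the estimate survives localization.
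\end{proof}

\subsection{Review of the first differentials}

We place $w_n$ in filtration $1$ and bidegree $(0,|w_n|)$. Our $w_n$ is denoted $\widetilde w_n$ in \cite{Bel20}.

\begin{thm}[{Belmont \cite[Secs.~1--2]{Bel20}}]\label{Thm:Bel}
The $B$-resolution has the following properties.
\begin{enumerate}
\item There is an isomorphism of algebras $E_2\cong R\otimes W$, under which $\pm bw_n$ is represented by $g_n\in\gr^1C$.
\item The differential $d_r$ vanishes on $W[b^{\pm1}]$ unless $r\equiv4\pmod9$, and on $hW[b^{\pm1}]$ unless $r\equiv8\pmod9$.
\item For $f\in W$, we have $d_4(f)=h\,\partial f$. If this is nonzero, then $d_8(hf)=\pm b\,\partial^2f$.
\end{enumerate}
\end{thm}

We will count differentials by their ranks. Let $\rho_1(m)$ and $\rho_2(m)$ be the sums, over all $r\geq2$, of the ranks of the differentials $d_r$ leaving bidegrees $(0,m)$ and $(1,m+1)$, respectively. By $b$-periodicity, these account for every differential. Convergence gives
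\begin{equation}\label{Eqn:Count}
\begin{aligned}
\dim L^{0,m}&=\dim W_m-\rho_1(m)-\rho_2(m+2),\\
\dim L^{1,m+1}&=\dim W_m-\rho_2(m)-\rho_1(m+1).
\end{aligned}
\end{equation}
Let $r_i(m)$ be the rank of $\partial^i$ on $W_m$. This is also the rank of $\delta^i$ on $W_m$, because $\partial^i=w_2^{2i}\delta^i$.

\begin{cor}\label{Cor:Excess}
The integers $\epsilon_i(m):=\rho_i(m)-r_i(m)$, $i=1,2$, are nonnegative. If they all vanish, then the $B$-resolution collapses at $E_9$.
\end{cor}

\begin{proof}
We have $E_4=E_2$, and $d_4$ has rank $r_1(m)$ on $W_m$. No differential shorter than $d_8$ hits a class of even cohomological degree. So the target of $d_8$ on bidegree $(1,m+1)$ is a subspace of $bW_{m-2}$, and its image contains $b\,\partial^2W_m$. Thus $d_8$ has rank at least $r_2(m)$. It follows that $\epsilon_i(m)$ is at least the total rank of the corresponding differentials $d_r$ with $r\geq9$.
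\end{proof}

\section{Analysis of the $E_2$-page}\label{Sec:Weight}

Here we decompose $W$ under the derivation $\delta$. This derivation has degree $-5$. Its cube is a derivation which vanishes on generators, so $\delta^3=0$.

\subsection{The weight splitting}

\begin{defin}
Give $w_n$ the \emph{weight} $3^{n-2}$, and let $W(r)$ be the span of the monomials of weight $r$. The \emph{center} of a homogeneous Jordan block of $\delta$ is the average of its top and bottom degrees.
\end{defin}

The derivation $\delta$ preserves weight. The substitution $w_n\mapsto\zeta_{n-1}$ identifies $(k[w_2^3,w_3,\ldots],\delta)$ with $(B,X)$ if degrees are ignored. Under it, the $W(3i)$ become the Mahowald weight summands of $B$. They are the analogs of the Brown--Gitler summands in \cite[Sec.~3]{CQ19}.

\begin{prop}\label{Prop:Weight}
All blocks of $\delta$ on $W(r)$ have length $3$, unless
\[
r=a+\sum_{n\in S}3^{n-2}
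\]
for some $a\in\{0,1,2\}$ and some finite set $S\subset\{3,4,\ldots\}$. In that case there is exactly one shorter block. Its length is $1$ if $|S|$ is even and $2$ if $|S|$ is odd, and its center $c$ satisfies
\[
2c=4a+\sum_{n\in S}(3^n-10).
\]
\end{prop}

\begin{proof}
Since $\delta$ kills cubes, multiplication gives a $\delta$-equivariant isomorphism
\[
W\cong k\{1,w_2,w_2^2\}\otimes\bigotimes_{n\geq3}k[w_{n-1}^3]\{1,w_n,w_n^2\}.
\]
In the $n$-th factor put $u=w_{n-1}^3$, and consider the summand of weight $d\cdot3^{n-2}$. For $d=0$ it is $k$. For $d=1$ it is the block $w_n\mapsto u$, with center $(3^n-10)/2$. For $d\geq2$ it has basis $u^{d-2}w_n^2$, $u^{d-1}w_n$, $u^d$, and is a block of length $3$.

Tensoring with a block of length $3$ produces only blocks of length $3$. The tensor product of two blocks of length $2$ is the sum of a block of length $3$ and a block of length $1$ in the middle degree. So each pair $(a,S)$ contributes one short block, where $S$ is the set of factors with $d=1$, and centers add. Distinct pairs have distinct weights, by uniqueness of ternary expansions.
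\end{proof}

\subsection{Sparseness}

Let $M^0=\ker\delta/\im\delta^2$ and $M^1=\ker\delta^2/\im\delta$, graded by degree.

\begin{cor}\label{Cor:Sparse}
For every $m$, at least one of $M^0_m$ and $M^1_{m-5}$ is zero, and at least one of $M^1_m$ and $M^0_{m-10}$ is zero.
\end{cor}

\begin{proof}
A short block contributes its bottom class to $M^0$ and its top class to $M^1$. So if $M^0_m\neq0$, there is a short block with $2c\in\{2m,2m+5\}$. If $M^1_m\neq0$, there is one with $2c\in\{2m,2m-5\}$. If either assertion failed, there would be two short blocks with
\[
2c-2c'\in\{10,15,20\}.
\]
By Proposition \ref{Prop:Weight}, we have $2c-2c'=4a+\sum_{n\geq3}e_n(3^n-10)$ with $|a|\leq2$ and $e_n\in\{-1,0,1\}$. If $e_n=0$ for all $n\geq4$, then
\[
|2c-2c'|\in\{0,4,8,9,13,17,21,25\}.
\]
Otherwise, let $\ell\geq4$ be the largest index with $e_\ell\neq0$. Then
\[
|2c-2c'|\geq 3^\ell-18-\sum_{n=3}^{\ell-1}3^n=\frac{3^\ell-9}{2}\geq36.
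\]
Both cases are contradictions.
\end{proof}

\section{A realization functor and the cofiber of $g^2$}\label{Sec:Real}

In this section we deform the quotient map $P\to D$ over $T_2=W/(w_2^2)$. We then show that the deformation computes the periodic cohomology of the cofibers of $g$ and $g^2$.

\subsection{Commutators of reduced powers}

For a commutative $k$-algebra $\Gamma$, the linear maps $P\to\Gamma$ form a $\Gamma$-algebra under convolution. The ring homomorphisms among them form a group. By the formula for $\Delta$, this is the group of series $1+\sum c_n\sigma^n$, multiplied according to the rule $\sigma c=c^3\sigma$. Here $c_n$ is the image of $\zeta_n$.

Let $\gamma_n^{(i)}$ be the functional which extracts the coefficient of the monomial $\zeta_n^i$. The series $1+t\sigma^n$ is then the functional $\sum_it^i\gamma_n^{(i)}$. Put
\[
X_n=\gamma_n^{(1)},\qquad Y_n=\gamma_n^{(3)},\qquad Z_n=\gamma_n^{(9)},\qquad X=X_1.
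\]
The first three are the conjugates of the Milnor basis elements $P^0_n$, $P^1_n$ and $P^2_n$.

\begin{lem}\label{Lem:Comm}
The following relations hold.
\begin{enumerate}
\item The $X_n$ with $n\geq1$ commute with each other and have cube zero. The same is true of the family of all $X_n$ and $Y_n$ with $n\geq2$.
\item $[X,Y_n]=X_{n+1}$ for $n\geq1$, and $[X,Z_n]=\frac12X_{n+1}Y_n^2$ for $n\geq2$.
\item $[Y_1,Y_n]=\frac12X_{n+1}X^2$ for $n\geq2$.
\item For $n\geq2$, we have $[Y_2,Z_n]=\frac12X_2^2X_{n+2}$, and $[Y_m,Z_n]=0$ if $m\geq3$.
\end{enumerate}
\end{lem}

\begin{proof}
Every $\zeta_n$ is primitive in the quotient Hopf algebras $P/(\zeta_1^3,\zeta_2^3,\ldots)$ and $P/(\zeta_1,\zeta_2^9,\zeta_3^9,\ldots)$. Dualizing gives (1). It also gives $\gamma_n^{(2)}=\frac12X_n^2$ for $n\geq1$ and $\gamma_n^{(6)}=\frac12Y_n^2$ for $n\geq2$.

For (2), compare the coefficients of $at^3$ and $at^9$ in the identity
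\[
(1+a\sigma)(1+t\sigma^n)=(1+t\sigma^n)(1+a\sigma)(1+at^3\sigma^{n+1})
\]
over $k[a,t]/(a^2)$. For (3), compare the coefficients of $a^3t^3$ in
\[
(1+a\sigma)(1+t\sigma^n)=(1+at^3\sigma^{n+1})(1+t\sigma^n)(1+a\sigma),
\]
which holds over $k[a,t]/(a^4,t^4)$ for $n\geq2$. For (4), compare the coefficients of $a^3t^9$ in
\[
(1+a\sigma^m)(1+t\sigma^n)=(1+t\sigma^n)(1+a\sigma^m)(1+at^{3^m}\sigma^{m+n}),
\]
which holds over $k[a,t]/(a^4,t^{10})$ for $m,n\geq2$.
\end{proof}

\subsection{A deformation of $P^1$}

We now work in the convolution algebra of linear maps $P\to T_2$. Each sum below has only finitely many nonzero terms on a given element of $P$. Let $\fm=(w_2,w_3,\ldots)$.

\begin{defin}
Let $y_n=w_{n+1}Y_n$. With all indices at least $2$, put
\begin{gather*}
y=\sum_ny_n,\qquad x=\sum_nw_{n+1}X_{n+1},\qquad \theta=X+y,\\
z=\sum_nw_{n+1}^3Z_n+\frac12\sum_{m\neq n}y_m^2y_n+\sum_{l<m<n}y_ly_my_n .
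\end{gather*}
Finally, define
\[
\Theta:=\theta+w_2\,(Y_1+z+\theta y^2).
\]
\end{defin}

The element $z$ plays the role of the divided cube of $y$. The map $\Theta\colon P\to T_2$ is homogeneous of degree $-1$, and
\begin{equation}\label{Eqn:Linear}
\Theta\equiv X+\sum_{n\geq1}w_{n+1}Y_n\pmod{\fm^2}.
\end{equation}

\begin{prop}\label{Prop:Cube}
We have $\Theta^3=0$.
\end{prop}

\begin{proof}
In any associative $k$-algebra,
\begin{equation}\label{Eqn:Jac}
(u+v)^3=u^3+v^3+\ad_u^2(v)+\ad_v^2(u).
\end{equation}
By Lemma \ref{Lem:Comm}, we have $X^3=y^3=0$ and $[X,y]=x$. Each $X_n$ with $n\geq2$ commutes with $X$ and $y$, and hence so does $x$. Therefore $\theta^3=0$. Since $w_2^2=0$, a second use of \eqref{Eqn:Jac} gives
\[
\Theta^3=w_2\ad_\theta^2(Y_1+z+\theta y^2).
\]

We evaluate the three terms using $[\theta,y]=x$ and $[\theta,X]=-x$. Parts (2) and (3) of the lemma give $[\theta,Y_1]=X_2-\frac12xX^2$, so
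\[
\ad_\theta^2(Y_1)=x^2X.
\]
Part (2) and the Leibniz rule give $[X,z]=\frac12xy^2$. By parts (1) and (4), $[y,z]$ is a combination of the elements $X_2^2X_{n+2}$, and so it commutes with $\theta$. Thus
\[
\ad_\theta^2(z)=[\theta,\tfrac12xy^2]=x^2y.
\]
Finally, $\ad_\theta^2(\theta y^2)=2x^2\theta$. The sum of the three terms is $3x^2\theta=0$.
\end{proof}

Let $j\in\{1,2\}$, and let $\varepsilon$ be the counit of $P$. Define
\[
\varphi\colon P\to T_j\otimes D,\qquad \varphi(f)=\varepsilon(f)+\Theta(f)\,\zeta_1+\tfrac12\Theta^2(f)\,\zeta_1^2,
\]
where $\Theta^2$ is the convolution square. By Proposition \ref{Prop:Cube}, the $T_j$-linear extension of $\varphi$ is a map of coaugmented $T_j$-coalgebras. Modulo $\fm$, it is the quotient map $P\to D$.

\begin{defin}
The \emph{realization} of a $P$-comodule $N$ is the $D$-comodule $T_j\otimes N$ obtained by corestriction along $\varphi$. If the coaction on $N$ is $n\mapsto\sum n'\otimes n''$, then its operator is the $T_j$-linear map $1\otimes n\mapsto\sum\Theta(n')\otimes n''$.
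\end{defin}

The realization of $k$ is $T_j$ with the zero operator. Applying $\varphi$ to each letter gives a map of differential graded algebras $\varphi\colon C\to T_j\otimes C_D$ and a compatible map of modules $\varphi\colon C(N)\to C_D(T_j\otimes N)$.

\begin{lem}\label{Lem:Values}
We have $\varphi(F^pC)\subseteq\fm^p\otimes C_D$. Moreover,
\[
\varphi(h)=h,\qquad\varphi(b)=b,\qquad\varphi(g)=w_2b,\qquad\varphi(g_n)\equiv w_nb\pmod{\fm^2}.
\]
\end{lem}

\begin{proof}
The first claim holds because $\varphi(I)\subseteq\fm\otimes D$. Since $T_j$ vanishes in degree $1$, the map $\varphi$ fixes $\zeta_1$ and $\zeta_1^2$. For $n\geq2$, the coproduct formula and \eqref{Eqn:Linear} give
\[
\varphi(\zeta_{n-1}^3)\equiv w_n\zeta_1,\qquad \varphi(\zeta_n)\equiv\tfrac12\Theta(\zeta_1)\Theta(\zeta_{n-1}^3)\,\zeta_1^2\equiv-w_n\zeta_1^2\pmod{\fm^2}.
\]
For $n=2$ these are equalities, because $\fm^2$ vanishes below degree $4$. Now substitute into the definition of $g_n$.
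\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{Thm:Real}
For $j=1,2$ and every $P$-comodule $N$, there is a natural long exact sequence
\[
\cdots\to L^{s-2j,t-5j}(N)\xrightarrow{g^j}L^{s,t}(N)\xrightarrow{\varphi}\hH^{s,t}(T_j\otimes N)\to L^{s-2j+1,t-5j}(N)\to\cdots.
\]
\end{thm}

\begin{proof}
Form the mapping cone
\[
C_j(N)=C(N)\oplus eC(N),\qquad |e|=(2j-1,5j),\qquad d(ec)=g^jc-e\,dc.
\]
Since $\Ext_P(k,k)$ is graded commutative, there is a cochain $\lambda$ of bidegree $(2j+1,5j+3)$ with $d\lambda=bg^j-g^jb$. The formula
\[
\widetilde b(c+ec')=bc+\lambda c'+ebc'
\]
defines a chain map of $C_j(N)$. It acts as $b$ on the subcomplex $C(N)$ and on the quotient $eC(N)$. So $\widetilde b^{-1}H(C_j(N))$ fits into a long exact sequence with multiplication by $g^j$ on $L(N)$, and we must identify this group with $\hH(T_j\otimes N)$.

Define
\[
\Phi\colon C_j(N)\to C_D(T_j\otimes N),\qquad \Phi(c+ec')=\varphi(c).
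\]
This is a chain map, since $\varphi(g^j)=w_2^jb^j=0$. We claim that $\varphi(\lambda)=0$. The group $C_D^{2j+1}$ lies in degrees $2j+1$ through $4j+2$, so the coefficients of $\varphi(\lambda)$ lie in degrees $j+1$ through $3j+2$ of $T_j$. As $|w_2|=2$ and $|w_3|=11$, the ring $T_j$ vanishes in that range. This proves the claim, and it follows that $\Phi\widetilde b=b\Phi$. We obtain a natural map
\begin{equation}\label{Eqn:Phi}
\widetilde b^{-1}H(C_j(N))\to\hH(T_j\otimes N).
\end{equation}

Both sides commute with filtered colimits and turn short exact sequences into long exact sequences. Every comodule is the union of its finite-dimensional subcomodules, and each of these is an iterated extension of shifts of $k$. It therefore suffices to prove that \eqref{Eqn:Phi} is an isomorphism for $N=k$.

Filter $C_j(k)$ by $F^pC\oplus eF^{p-j+1}C$, and filter $T_j\otimes C_D$ by the powers of $\fm$. The claim above implies $\lambda\in F^1C$, so $\widetilde b$ preserves the filtration. So does $\Phi$, by Lemma \ref{Lem:Values}. In both localized complexes, the cohomology of the $p$-th filtration step vanishes in any fixed bidegree for $p\gg0$. For the source this follows from Lemma \ref{Lem:Conv}. For the target it holds because $\fm^p$ lies in degrees at least $2p$. Hence it is enough to compare $E_2$-pages.

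The target has $E_1=E_\infty=R\otimes T_j$. In the source, $g^j\in F^jC$, so the term $g^jc$ of $d(ec)$ raises filtration by one. We get a short exact sequence of $E_1$-pages, and then a long exact sequence of $E_2$-pages. By Theorem \ref{Thm:Bel}(1), its connecting map is multiplication by $\pm(bw_2)^j$ on $R\otimes W$. This map is injective, so the source has $E_2=R\otimes W/(w_2^j)$. By Lemma \ref{Lem:Values}, the map of $E_2$-pages is induced by an $R$-algebra map sending each $w_n$ to $\pm w_n$. It is therefore an isomorphism.
\end{proof}

\section{From the cofiber of $g^2$ to the unit}\label{Sec:Bock}

We now represent $L$ by a single $D$-comodule on which $b^{-1}g$ acts as an endomorphism. Theorem \ref{Thm:Real} will let us cut this comodule down to the size of $W$.

\subsection{A comodule model}

The following construction combines two standard devices. One is descent along the three-cell comodule $J$, as in \cite[Ch.~7]{Rav04}. The other is the passage from complexes to modules by complete resolutions \cite{Buc21}.

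Regard $J\cong D$ as a left $D$-comodule and a right $P$-comodule. Let $\Omega(N)=J\otimes C(N)$ be the two-sided cobar complex of $J$ and $N$ over $P$. It is a complex of free $D$-comodules whose complex of primitives is $C(N)$. Thus
\begin{equation}\label{Eqn:Adj}
\Ext_D(k,\Omega(N))\cong\Ext_P(k,N).
\end{equation}
This is the derived form of the adjunction between corestriction along $J\subset P$ and $J\cotens_P-$. In particular, it respects multiplication by $h$ and $b$.

Let $K$ be the acyclic complex with $K^{2i}=\Sigma^{3i}D$ and $K^{2i+1}=\Sigma^{3i+1}D$ for $i\in\mathbb Z$, whose differentials are alternately $X$ and $X^2$. We totalize tensor products of complexes using direct sums, and give them the diagonal coaction.

\begin{defin}
Let $\cE(N)$ be the $D$-comodule of $0$-cocycles in $K\otimes\Omega(N)$.
\end{defin}

\begin{lem}\label{Lem:Model}
There is a natural isomorphism of $R$-modules $\hH(\cE(N))\cong L(N)$. The comodule $\cE:=\cE(k)$ has an injective endomorphism $w$ of degree $2$ which induces multiplication by $\pm b^{-1}g$ on $L$.
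\end{lem}

\begin{proof}
The complex $G=K\otimes\Omega(N)$ is acyclic and consists of free comodules. We compute the cohomology of its primitives in two ways.

First, $G$ is the union of the subcomplexes $G^{\geq-n}$. Each is a shifted injective resolution of the comodule of $(-n)$-cocycles. By dimension shifting, the colimit of the modules $\Ext_D(k,G^{\geq-n})$ is $\hH(\cE(N))$.

Second, $G$ is the union of the subcomplexes $K^{\geq-2i}\otimes\Omega(N)$. The complex $K^{\geq-2i}$ is an injective resolution of a shift of $k$, and its inclusion into $K^{\geq-2i-2}$ represents $\pm b$. By \eqref{Eqn:Adj}, the corresponding colimit is $L(N)$. The inclusions $K^{\geq-2i}\otimes\Omega(N)\subseteq G^{\geq-2i}$ identify the two colimits as modules over $\Ext_D(k,k)$.

Right multiplication by $g$ is a $D$-colinear chain map of $\Omega(k)$ of bidegree $(2,5)$. It is injective because $C$ is a tensor algebra. Tensor it with the periodicity automorphism of $K$ of bidegree $(-2,-3)$, and restrict to $0$-cocycles, to obtain $w$.
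\end{proof}

\subsection{The $w$-Bockstein}

\begin{prop}\label{Prop:U}
There is a $D$-comodule $U$ with an injective endomorphism $w$ of degree $2$ such that:
\begin{enumerate}
\item $\hH(U)\cong L$ as $R$-modules;
\item $\dim U_m=\dim W_m$ for all $m$;
\item $X(U)\subseteq w^2U$.
\end{enumerate}
\end{prop}

\begin{proof}
Compare the long exact sequence of $0\to\cE\xrightarrow{w^j}\cE\to\cE/w^j\to0$ with Theorem \ref{Thm:Real} for $N=k$. Since $L$ is finite-dimensional in each bidegree, we find
\begin{equation}\label{Eqn:Dims}
\dim\hH^{0,m}(\cE/w^j)=\dim\hH^{1,m+1}(\cE/w^j)=\dim(T_j)_m\qquad(j=1,2).
\end{equation}
By Lemma \ref{Lem:Blocks}, we have $\cE/w\cong T_1\oplus V$, where $X$ is zero on $T_1$ and $V$ is free.

Lift homogeneous generators of the blocks of $V$ to $\cE$. This gives a map $k[w]\otimes V\to\cE$ which commutes with $X$ and $w$ and is injective modulo $w$. As $w$ is injective on $\cE$, the map is injective modulo every power of $w$, and hence injective. Let $U'$ be its cokernel. By the snake lemma, $w$ is injective on $U'$ and $U'/w\cong T_1$. The surjections $\cE\to U'$ and $\cE/w^2\to U'/w^2$ have free kernels, so they induce isomorphisms on $\hH$.

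Next, let $U''=\bigcap_nw^nU'$. The map $w$ is bijective on $U''$. Since $T_1$ vanishes in negative degrees, $U''$ agrees with $U'$ there. So the Margolis homology of $U''$ agrees with that of $U'$ in degrees $m\leq-3$, where it vanishes by \eqref{Eqn:Count}. By $w$-periodicity, $\hH(U'')=0$.

Set $U=U'/U''$. Then (1) holds, $w$ is injective on $U$, and $U/w^j=U'/w^j$. Since $U$ vanishes in negative degrees, it is a free $k[w]$-module on a copy of $T_1$. This proves (2), and shows that $U/w^2$ has the same dimension as $T_2$ in each degree. By \eqref{Eqn:Dims}, its subquotient $\ker X/\im X^2$ already has that dimension. Hence $X=0$ on $U/w^2$, which is (3).
\end{proof}

\section{Main theorem, coefficients, and nilpotence}\label{Sec:Main}

We now combine Sections \ref{Sec:Weight} and \ref{Sec:Bock} to prove the main theorem, and then give its applications.

\subsection{The main theorem}

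\begin{thm}\label{Thm:Main}
The $B$-resolution collapses at $E_9$, and $L\cong\hH(W)$ as bigraded $R$-modules.
\end{thm}

\begin{proof}
Let $U$ be as in Proposition \ref{Prop:U}. By \eqref{Eqn:Tate} and parts (1) and (2) of that proposition, the ranks of $X$ and $X^2$ on $U_m$ satisfy the same equations \eqref{Eqn:Count} as $\rho_1(m)$ and $\rho_2(m)$. These equations determine $\rho_2(m+2)$ from $\rho_1(m)$, and $\rho_1(m+1)$ from $\rho_2(m)$. So they have only one solution which vanishes for $m<0$. Therefore $\rho_i(m)$ is the rank of $X^i$ on $U_m$.

By part (3), we can write $X=w^2\delta'$ for a unique operator $\delta'$ on $U$ of degree $-5$. Since $w$ is injective and commutes with $X$, it commutes with $\delta'$, and $X^i=w^{2i}(\delta')^i$. It follows that $(\delta')^3=0$ and that $(\delta')^i$ has rank $\rho_i(m)$ on $U_m$. The inclusions $\im(\delta')^2\subseteq\ker\delta'$ and $\im\delta'\subseteq\ker(\delta')^2$ now give
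\[
\rho_1(m)+\rho_2(m+10)\leq\dim W_m,\qquad \rho_2(m)+\rho_1(m+5)\leq\dim W_m.
\]
On the other hand, by the definition of $M^0$ and $M^1$,
\begin{align*}
r_1(m)+r_2(m+10)&=\dim W_m-\dim M^0_m,\\
r_2(m)+r_1(m+5)&=\dim W_m-\dim M^1_m.
\end{align*}
Subtracting, we obtain
\[
\epsilon_1(m)+\epsilon_2(m+10)\leq\dim M^0_m,\qquad \epsilon_2(m)+\epsilon_1(m+5)\leq\dim M^1_m.
\]

All the $\epsilon_i(m)$ are nonnegative by Corollary \ref{Cor:Excess}. If $\epsilon_1(m)>0$, then $M^0_m$ and $M^1_{m-5}$ are both nonzero. If $\epsilon_2(m)>0$, then $M^1_m$ and $M^0_{m-10}$ are both nonzero. Corollary \ref{Cor:Sparse} excludes both possibilities. So every $\epsilon_i(m)$ vanishes, and the spectral sequence collapses at $E_9$.

We have also shown that $X^i$ on $U_m$ and $\partial^i$ on $W_m$ have the same rank for $i=0,1,2$ and all $m$. These ranks determine the homogeneous Jordan blocks. Hence $U\cong W$ as $D$-comodules, and $L\cong\hH(U)\cong\hH(W)$.
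\end{proof}

Proposition \ref{Prop:Weight} makes the answer numerical. For a finite set $S\subset\{3,4,\ldots\}$, put $c(S)=\sum_{n\in S}(3^n-10)/2$. Define power series $p_1$, $p_2$ and $p_3$ in $q$ by
\begin{gather*}
p_1=(1+q^2+q^4)\sum_{|S|\text{ even}}q^{c(S)},\qquad p_2=(1+q^2+q^4)\sum_{|S|\text{ odd}}q^{c(S)-5/2},\\
p_1+(1+q^5)p_2+(1+q^5+q^{10})p_3=\prod_{n\geq2}\bigl(1-q^{(3^n-5)/2}\bigr)^{-1}.
\end{gather*}

\begin{cor}\label{Cor:Series}
We have
\begin{align*}
\sum_m\dim L^{0,m}\,q^m&=p_1+p_2+(1-q^8)p_3,\\
\sum_m\dim L^{1,m+1}\,q^m&=p_1+(1-q^4+q^5)p_2+(1-q^4)(1+q^5)p_3.
\end{align*}
\end{cor}

\begin{proof}
The series $p_i$ counts the blocks of $\delta$ of length $i$ by their bottom degree. So $\ker\delta$ and $\im\delta^2$ have series $p_1+p_2+p_3$ and $p_3$. Likewise, $\ker\delta^2$ and $\im\delta$ have series $p_1+(1+q^5)(p_2+p_3)$ and $p_2+(1+q^5)p_3$. Now use $\ker\partial^i=\ker\delta^i$ and $\im\partial^i=w_2^{2i}\im\delta^i$.
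\end{proof}

\subsection{Arbitrary coefficients}

\begin{thm}\label{Thm:Functor}
There is an exact functor $\cF$ from $P$-comodules to $D$-comodules such that $\cF(k)\cong W$ as $D$-comodules, $\cF(N)\cong W\otimes N$ naturally as graded vector spaces, and $\hH(\cF(N))\cong L(N)$ naturally as $R$-modules.
\end{thm}

\begin{proof}
The right coaction of $P$ on itself makes $\mathcal B:=\cE(P)$ a $(D,P)$-bicomodule. Cotensor products commute with kernels and direct sums, so $\cE(N)=\mathcal B\cotens_PN$. As a complex of right $P$-comodules, $K\otimes\Omega(P)$ is contractible and has cofree terms. Hence $\mathcal B$ is injective as a right $P$-comodule. Its right primitives are $\cE(k)$. Because $P$ is connected, an injective right comodule is cofree on its primitives, and a map between two such comodules is a split surjection if it is surjective on primitives.

By Theorem \ref{Thm:Main} and Lemma \ref{Lem:Blocks}, there are isomorphisms of $D$-comodules
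\[
\cE(k)\cong V_0\oplus(D\otimes V_1),\qquad W\cong V_0\oplus(D\otimes V_2),
\]
where $V_0$ is a $D$-comodule and $V_1$, $V_2$ are graded vector spaces. The projection $\cE(k)\to D\otimes V_1$ is adjoint to a linear map $\cE(k)\to V_1$. Extend this map linearly to $\mathcal B$, and take the adjoint bicomodule map $\mathcal B\to D\otimes V_1\otimes P$. On right primitives it is the original projection, so it is a split surjection of right comodules. Its kernel $\mathcal B_0$ is thus a bicomodule which is cofree on $V_0$ as a right comodule. Define
\[
\cF(N):=(\mathcal B_0\cotens_PN)\oplus(D\otimes V_2\otimes N),
\]
where $D$ coacts on the second summand through its first factor. Exactness and the first two isomorphisms follow. The third follows from Lemma \ref{Lem:Model} and the natural exact sequence
\[
0\to\mathcal B_0\cotens_PN\to\cE(N)\to D\otimes V_1\otimes N\to0,
\]
whose last term is free.
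\end{proof}

\subsection{Nilpotence and vanishing}

\begin{thm}\label{Thm:Nil}
A class in $L$ of even cohomological degree is nilpotent if and only if it lies in $gL$, and then its tenth power is zero. The quotient of $L$ by its nilradical is an integral domain of infinite transcendence degree over $k$.
\end{thm}

\begin{proof}
The space $W_{20}$ is spanned by $w_2^{10}=\frac12\partial^2(w_3^2)$. So $L^{0,20}=0$, and hence $g^{10}=0$ in $L$. By Theorem \ref{Thm:Real}, the ring map $\varphi\colon L\to R\otimes T_1$ has kernel $gL$. The even part of its target is the domain $k[b^{\pm1},w_3,w_4,\ldots]$. This proves the first assertion.

Odd classes square to zero, so the reduced quotient of $L$ is the image of its even part in that domain. For $n\geq3$, the class $w_n^3$ is a $d_4$-cycle, and hence a permanent cycle by Theorems \ref{Thm:Bel} and \ref{Thm:Main}. By Lemma \ref{Lem:Values}, an element of $L$ which it detects maps to $\pm w_n^3$ modulo $\fm^4$. These images are algebraically independent, because their lowest-order terms are.
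\end{proof}

We end with a test for the vanishing of $b_{10}$-periodic cohomology.

\begin{cor}
A $P$-comodule $N$ satisfies $b^{-1}\Ext_P(k,N)=0$ if and only if all Jordan blocks of the operator
\[
X+\sum_{n\geq2}w_{n+1}Y_n\quad\text{on}\quad k[w_3,w_4,\ldots]\otimes N
\]
have length $3$.
\end{cor}

\begin{proof}
The condition says that $\hH(T_1\otimes N)=0$. By Theorem \ref{Thm:Real}, this holds exactly when $g$ acts bijectively on the $L$-module $L(N)$. Since $g^{10}=0$ in $L$, that happens exactly when $L(N)=0$.
\end{proof}

\end{document}
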